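\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\head}[1]{\vspace{3ex}\centerline{\bf #1}\vspace{2ex}}

\begin{document}

\begin{center}
{\large\bf Singularities in the Graviton-Dilaton System\\[1ex]
without Spherical Symmetry:\\[1ex]
The Optimal Bound on the Cosmological Constant}\\[3ex]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
ABSTRACT. A positive cosmological constant $\Lambda$, coupled to the
dilaton as in string theory, limits the proper distance $r_*$ up to which
a static gravitational field can be regular. We find the exact limit for
every Brans-Dicke parameter $\omega\ge-1$. No spatial symmetry or
asymptotic condition is assumed. Any number of black holes is allowed, as
is any matter whose principal pressures are non negative and sum to at
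most the energy density. We prove that $\Lambda r_*^2<C(\omega)$, where
$C(\omega)$ is fixed by an ordinary differential equation, and that no
smaller constant will do. For low energy string theory
$(1+\sqrt3)\pi^2\le C\le3\pi^2$, and for $\omega\ge0$ one has
$3\pi^2\le C<6\pi^2$. For empty regions we find a second optimal constant,
attained by exactly one solution. An explicit bound is also proved for
rotating matter. In string theory the static result gives
$\Lambda<8.2\times10^{-102}(r_*/{\rm pc})^{-2}$ in natural units.
\end{quote}

\head{1. Introduction}

In Einstein's theory with a positive cosmological constant $\Lambda$, the
static field of a star ends on a regular cosmological horizon.
Brans-Dicke (BD) theory and low energy string theory contain a dilaton
$\phi$ as well, and $\Lambda$ is a source for it. One may then ask how far
a static field can extend before it breaks down.

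Kalyana Rama \cite{kr} studied this question for a spherically symmetric
point star. He argued that in string theory any $\Lambda\ne0$ produces a
curvature singularity, and that the singularity should survive aspherical
perturbations and rotation. He expected BD theory to be free of it. Taking
the curvature to become strong at $|\Lambda|r^2\simeq1$, a choice he notes
is somewhat arbitrary, he obtained $|\Lambda|r_*^2<1$ for a field that is
regular up to a distance $r_*$.

Several related results are known. Phase space methods show that spherical
solutions with an exponential potential are never asymptotically flat or
(anti) de Sitter \cite{pw}. In BD theory with a differently coupled
$\Lambda>0$, cosmological horizons are excluded in \cite{bdrt}, and
analytic and numerical arguments for a naked singularity are given in
\cite{abk}. String backgrounds with a dilaton tadpole that depend on one
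coordinate end at a finite distance \cite{dm}, and such examples led to
the proposal that a tadpole always bounds the extent of a solution
\cite{bdu}.

Without symmetry, the closest results come from comparison geometry.
Theorems on steady Ricci solitons \cite{chen,case} exclude complete empty
static solutions of string theory with $\Lambda>0$, but do not determine
how large a solution can be. The weighted Myers theorem \cite{qian,ww},
applied to static scalar fields by Reiris \cite{reiris}, does give a
distance. For the system considered here it yields
\begin{equation}\label{myers}
\Lambda r_*^2\le\pi^2\,\frac{(2\omega+3)(3\omega+4)}{(\omega+1)^2}\; ,
\end{equation}
where $\omega$ is the BD parameter. This says nothing at the string value
$\omega=-1$.

In this paper we find the best possible bound for every $\omega\ge-1$. For
any static arrangement of black holes and matter obeying the conditions
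(\ref{ec}) below, we prove that
\begin{equation}\label{main}
\Lambda r_*^2<C(\omega)\; ,
\end{equation}
and we construct smooth solutions that come arbitrarily close to equality.
The constant satisfies
\begin{equation}\label{values}
(1+\sqrt3)\pi^2\le C(-1)\le3\pi^2\; ,\qquad
3\pi^2\le C(\omega)<6\pi^2\quad(\omega\ge0)\; ,
\end{equation}
with $C(0)=3\pi^2$ and $C(\omega)\to6\pi^2$ as $\omega\to\infty$. Hence
(\ref{myers}) is not sharp for any finite $\omega$, although it has the
right limit. For empty regions we obtain a second optimal constant and show
that the extremal solution is unique. We also prove a bound that allows
rotation.

The method is to compare the dilaton with a radial profile that diverges
at a finite distance. We use Calabi's support functions \cite{calabi}, and
we integrate the Hessian of the weight by parts twice, as Wei and Wylie do
\cite{ww}. That step normally needs a bound on the weight, and none is
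available here. The new point is that the remainder has a favourable sign
at a point where the dilaton touches the profile.

Section 2 sets up the equations. Section 3 studies the radial profiles and
builds the extremal solutions. Section 4 proves (\ref{main}). Section 5
treats rotation and shows which hypotheses cannot be dropped, and section 6
lists the results.

\head{2. Equations of motion for graviton, dilaton and matter}

We work in the physical frame, with the action
\begin{equation}\label{action}
I=\frac1{16\pi}\int d^4x\sqrt{-\tilde g}\;e^{\phi}
\left(\tilde R-\omega(\tilde\nabla\phi)^2-\Lambda\right)+I_m\; .
\end{equation}
The matter action $I_m$ does not contain $\phi$. The signature is
$(-+++)$, spheres have positive curvature, and $\Lambda$ is normalised as
in \cite{kr}. Unless stated otherwise, $\Lambda>0$ and $\omega\ge-1$. Put
\[
\nu=\omega+1\; ,\qquad a=1+2\nu\; ,\qquad
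\tau_{\alpha\beta}=8\pi e^{-\phi}T_{\alpha\beta}\; ,\qquad
\sigma=(\Lambda-\tau^\alpha{}_\alpha)/a\; .
\]
The field equations are
\begin{equation}\label{eom}
\begin{split}
&\tilde R_{\alpha\beta}=\tilde\nabla_\alpha\tilde\nabla_\beta\phi
+\nu\,\partial_\alpha\phi\,\partial_\beta\phi
+\nu\sigma\tilde g_{\alpha\beta}+\tau_{\alpha\beta}\; ,\\
&\tilde\nabla^2\phi+(\tilde\nabla\phi)^2=-\sigma\; .
\end{split}
\end{equation}

A static solution has $d\tilde s^2=-N^2dt^2+g$, where $g$ is a metric on a
connected three manifold $M$ and all fields are smooth and independent of
$t$. Let $E$, $S_{ij}$ and $P={\rm tr}\,S$ be the energy density, the stress
and its trace, formed from $\tau_{\alpha\beta}$. With $U=\ln N$,
$\chi=U+\phi$ and $\Delta_\chi=\Delta+\nabla\chi\cdot\nabla$, equations
(\ref{eom}) become
\begin{equation}\label{static}
\begin{split}
&\Ric=\nabla^2\chi+dU^2+\nu\,d\phi^2+\nu\sigma g+S\; ,\\
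&\Delta_\chi\phi=-\sigma\; ,\qquad \Delta_\chi U=E-\nu\sigma\; ,
\end{split}
\end{equation}
where $\sigma=(\Lambda+E-P)/a$. On $M$ we write $\nabla^2$ for the Hessian
and $\Delta$ for the Laplacian. We assume that
\begin{equation}\label{ec}
S\ge0\; ,\qquad P\le E\; .
\end{equation}
This holds for any collisionless gas, massive or massless, and for fluids
whose pressure lies between zero and a third of the energy density.

Horizons are included in $M$ as boundary components on which $N=0$ and
$dN\ne0$, with $g,N,\phi,E,S$ smooth up to the boundary. Elsewhere $N>0$.
Multiplying the first and last of (\ref{static}) by $N$ shows that
$\nabla^2N=0$ and $\nabla N\cdot\nabla\phi=0$ on a horizon. So a horizon is
totally geodesic, and the normal derivative of $\phi$ vanishes on it.

Fix a point $o$ off the horizons, and let $d$ be the distance from $o$ in
the metric $g$. Define
\[
r_*=\sup\{\,\ell:\ \hbox{the ball } d\le\ell \hbox{ is compact}\,\}\; .
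\]
This is the proper distance up to which the solution is static and
regular. Horizons do not limit it. Every point with $d<r_*$ is joined to
$o$ by a shortest geodesic. Since horizons are totally geodesic, this
geodesic can meet one only at its far end, and then transversally.

We will use two sets of parameters. The first applies to \emph{empty}
solutions, meaning those with no matter and no horizon. The second applies
to all solutions obeying (\ref{ec}):
\[
\begin{array}{lllll}
{\rm (A)} & n=3\,, & \eta=\chi\,, & b=\nu/(1+\nu)\,, & \mu=(1+\nu)\Lambda/a\,;\\[.5ex]
{\rm (B)} & n=4\,, & \eta=\phi\,, & b=\nu\,, & \mu=\Lambda/a\,.
\end{array}
\]
Let $\cL=\Delta+(n-3)\nabla U\cdot\nabla$. In both cases (\ref{static})
gives
\begin{align}
\Ric-(n-3)(\nabla^2U+dU^2)&\ge\nabla^2\eta+b\,d\eta^2+b\mu g\; ,\label{h1}\\
\cL\eta+|\nabla\eta|^2&\le-\mu\; .\label{h2}
\end{align}
Case (B) uses $\sigma\ge\Lambda/a$. Case (A) uses the identity
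\begin{equation}\label{square}
dU^2+\nu\,d\phi^2=b\,d\chi^2+\frac{(dU-\nu\,d\phi)^2}{1+\nu}\; .
\end{equation}

\head{3. Solutions when there is spherical symmetry}

For functions $\rho(s)>0$ and $f(s)$ of a radial distance $s$, write
\[
h=\frac{\rho'}{\rho}\,,\quad y=-f'\,,\quad W=\rho^{n-1}e^f\,,\quad
u=\frac{W'}W=(n-1)h-y\,,\quad X=h+by\,,
\]
and define
\begin{equation}\label{model}
\cE_1=u'+(n-1)h^2+b(y^2+\mu)\; ,\qquad \cE_2=y'+uy-\mu\; .
\end{equation}
The \emph{profile} is the solution of $\cE_1=\cE_2=0$ with
$\rho=f=f'=0$ and $\rho'=1$ at $s=0$.

To see that it exists, put $Y=(y,\,(n-1)(h-1/s))$. The equations take the
form $sY'+JY=sF(Y)$, where $F$ is a polynomial and $J$ is a triangular
matrix with eigenvalues $n-1$ and $2$. The integral form
$Y(s)=s\int_0^1t^JF(Y(ts))\,dt$ is a contraction for small $|s|$. Its
solution is analytic and odd, and depends continuously on the parameters.

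Let $(0,L)$ be the maximal interval of the profile. By scaling, $\mu L^2$
depends only on $n$ and $b$. We define
\begin{equation}\label{defC}
C_0(\omega)=\Lambda L^2\ \hbox{ in case (A)}\; ,\qquad
C(\omega)=\Lambda L^2\ \hbox{ in case (B)}\; .
\end{equation}
The profile has the following properties.

\medskip\noindent
(i) \emph{$y>0$ and $y'>0$.} This follows from $(Wy)'=\mu W$ and
$(Wy')'=-u'Wy$, since $u'\le0$, with strict inequality near $s=0$.

\medskip\noindent
(ii) \emph{$X'+uX=(n-2)/\rho^2$.} Let $Z=X'+uX=h'+uh+b\mu$. The equations
give
\[
(n-1)Z=u^2-(n-1)h^2-by^2+\mu+(n-2)b\mu\; .
\]
Differentiating this gives $Z'=-2hZ$. So $\rho^2Z$ is constant, and its
limit at $s=0$ is $n-2$.

\medskip\noindent
(iii) \emph{The function $K=\rho^2X$ has $K(0)=0$ and $K'>0$.} By (ii),
$K'=n-2-jK$ with $j=(n-3)h-y$, and $K'(0)=1$. Suppose that $K'$ has a first
zero. There $K>0$, so $j>0$, which forces $n=4$ and $h>0$. Also
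$X'=-2hX<0$, so $j'=X'-(1+b)y'<0$. Then $K''=-j'K>0$, which is impossible
at a first zero.

\medskip\noindent
(iv) \emph{$L$ is finite, and (\ref{values}) holds.} Regard (\ref{model})
as expressions in $(u,y)$, with $h=(u+y)/(n-1)$. Consider two pairs with
$\cE_2=0$, $y>0$ and $X>0$. Let the first have $\cE_1\ge0$ and the second
$\cE_1\le0$. Then $\alpha=u_1-u_2$ and $\beta=y_2-y_1$ obey
\begin{equation}\label{order}
\alpha'\ge-(h_1+h_2)\alpha+(X_1+X_2)\beta\; ,\qquad
\beta'=y_1\alpha-u_2\beta\; .
\end{equation}
The off diagonal coefficients are positive, so the ordering
$\alpha,\beta\ge0$ persists once it holds. If $u_1$ is non increasing, as it
always is below, the first pair then cannot diverge before the second.

We compare the profile with the trial pair
\[
y=Ak\tan ks\; ,\qquad u=k\,[(n-1)\cot ks-\tan ks]\; ,\qquad k^2=\mu/(nA)\; .
\]
This pair diverges at $s=\pi/2k$. It has $\cE_2=0$ and
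\[
\frac{\cE_1}{k^2}=(2+nb)A-(n+2)+\frac{cA^2-2A-(n-2)}{n-1}\tan^2ks\; ,
\]
where $c=1+(n-1)b$. The two coefficients change from negative to positive
at
\[
A_0=\frac{n+2}{2+nb}\qquad\hbox{and}\qquad A_1=\frac{1+\sqrt{1+(n-2)c}}{c}\; .
\]
Both values exceed $1/c$, which makes $X>0$. The larger gives $\cE_1\ge0$
and the smaller gives $\cE_1\le0$. Compare the first pair at $s$ with the
second at $s+t$, for small $t>0$. The ordering holds near $s=0$, where
$u_1\to\infty$ and $y_1\to0$. Letting $t\to0$, we get
\begin{equation}\label{enclose}
\frac{n\pi^2}4\min(A_0,A_1)\le\mu L^2\le\frac{n\pi^2}4\max(A_0,A_1)\; .
\end{equation}
Therefore
\begin{equation}\label{between}
C(\omega)\ \hbox{ lies between }\ 3\pi^2\ \hbox{ and }\
\frac{2a\pi^2}{\sqrt{3a}-1}\; .
\end{equation}
The second value is $(1+\sqrt3)\pi^2$ at $\omega=-1$, equals $3\pi^2$ at
$\omega=0$, and exceeds $3\pi^2$ for $\omega>0$. In case (A),
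(\ref{enclose}) gives $\frac34(1+\sqrt2)\pi^2\le C_0(-1)\le\frac{15}8\pi^2$.

For large $\omega$ we need another upper bound in case (B). The function
$w=u-y=3h-2y$ obeys
\[
-w'=(1+b)\mu+\frac{w^2}4+\frac34h^2+by^2
\ge(1+b)\mu+\frac{1+4b}{4(1+3b)}\,w^2\; ,
\]
by the Cauchy-Schwarz inequality. Integrating over $(0,L)$ gives
\[
C(\omega)\le4\pi^2\,\frac{(1+2\nu)(1+3\nu)}{(1+\nu)(1+4\nu)}<6\pi^2\; .
\]
Now fix $\Lambda$ and use $by$ as a variable in place of $y$. The equations
are then regular at $1/b=0$, where their solution is $\rho=k^{-1}\sin ks$
with $k^2=\Lambda/6$. By continuous dependence, $\liminf L\ge\pi/k$ as
$\omega\to\infty$. Hence $C(\omega)\to6\pi^2$.

\medskip\noindent
(v) \emph{$f\to-\infty$ as $s\to L$.} Since $u$ does not increase, $W$ and
$Wy=\mu\int_0^sW$ are bounded. Suppose that $\int^Lds/W$ is finite. Then $f$
is bounded, and so is $\rho$. By (ii), $(WX)'=(n-2)\rho^{n-3}e^f$, so $WX$
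and $Wu$ are bounded. Then $\ln W$ is bounded near $L$, and so are $u$ and
$y$. The profile would continue past $L$, a contradiction. Thus
$\int^Lds/W=\infty$. As $Wy$ is positive and increasing, $f\to-\infty$.

\medskip
We now turn the profiles into solutions. In case (A), property (ii) shows
that
\begin{equation}\label{solA}
g=ds^2+\rho^2d\Omega^2\; ,\qquad \phi=\frac{f}{1+\nu}\; ,\qquad U=\nu\phi
\end{equation}
is an empty solution of (\ref{static}). Its centre has $r_*=L$. For
$\omega=-1$ it is an incomplete rotationally symmetric steady Ricci soliton,
of the kind studied by Bryant \cite{bryant}.

In case (B) we surround a small black hole by massless particles on
circular orbits, starting at its photon sphere. In Einstein's theory with
$\Lambda=0$, this is the null cluster studied by Riojas and Strassler
\cite{rs}.

Take $g=ds^2+r^2d\Omega^2$, with radial stress $p$, tangential stress $q$
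and $E=p+2q$, so that $\sigma=\mu$. For this solution write $\xi=U'$,
$h=r'/r$, $y=-\phi'$, $W=Nr^2e^\phi$ and $u=W'/W$. Equations (\ref{static})
are equivalent to
\begin{gather}
y'+uy=\mu\; ,\quad \xi'+u\xi=E-\nu\mu\; ,\quad
h'+uh=r^{-2}-q-\nu\mu\; ,\label{sph}\\
2p=u^2-\xi^2-2h^2-\nu y^2+\Lambda-2r^{-2}\; .\label{con}
\end{gather}
They imply
\begin{equation}\label{cons}
[W(\xi-h)]'=W(p+3q-r^{-2})\; ,\qquad (NWp)'=-2q(\xi-h)NW\; .
\end{equation}

Start with no matter and a horizon of radius $r_H$ at $s=0$. The contraction
used above, applied to $(y,h,\xi-1/s)$ with $r=r_H\exp\int h$, solves
(\ref{sph}) near $s=0$. The right side of (\ref{con}), multiplied by $W^2$,
is then constant and vanishes at $s=0$, so (\ref{con}) holds too. In units
of $r_H$, this solution tends to the Schwarzschild one as
$\Lambda r_H^2\to0$. For small $r_H$ it therefore has a photon sphere
$s=s_1$, where $\xi=h>0$. As $r_H\to0$ we have $s_1\to0$,
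$u(s_1)\to\infty$ and $0<y(s_1)\le\mu s_1$.

For $s>s_1$ choose
\[
q=\tfrac13\,\theta(s)\,(r^{-2}-p)\; ,
\]
with $p$ given by (\ref{con}). First let $\theta=1$. By (\ref{cons}),
$\xi=h$ and $p=0$. So $(u,y)$ solves $\cE_1=\cE_2=0$ with $n=4$. Both $y$
and $X$ stay positive, since $(Wy)'=\mu W$ and $(WX)'=2W/3r^2$. Fix a small
$t>0$. For small $r_H$, the value $u(s_1)$ is larger, and $y(s_1)$ is
smaller, than the corresponding value of the profile at $t$. By
(\ref{order}) the solution exists at least up to $s=L-t$.

Now let $\theta$ rise smoothly from $0$ to $1$ on $[s_1,s_1+\epsilon]$. As
$\epsilon\to0$, the functions $r,\xi,h,y$ converge uniformly on
$[s_1,L-2t]$ to those just found. For small $\epsilon$ we thus have
$p<r^{-2}$, and so $q\ge0$. The first of (\ref{cons}) then gives
$\xi\le h$, and the second gives $p\ge0$.

We have obtained a smooth solution on $0\le s<L-2t$ that obeys (\ref{ec}).
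A point at $s=t$ has $r_*\ge L-3t$. Thus $\Lambda r_*^2$ can exceed any
number smaller than $C(\omega)$.

\head{4. Solutions when there is no spatial symmetry}

The solutions of section 3 are the largest possible ones.

\medskip\noindent
{\bf Theorem 1.} \emph{Let $\Lambda>0$ and $\omega\ge-1$.}

\emph{(A) Every empty static solution has $\Lambda r_*^2\le C_0(\omega)$.
Equality holds only at the centre of the solution (\ref{solA}), up to
additive constants in $U$ and $\phi$.}

\emph{(B) Every static solution obeying (\ref{ec}), with or without
horizons, has $\Lambda r_*^2<C(\omega)$. No smaller constant has this
property.}

\medskip
Optimality was shown in section 3. For the rest, suppose that $r_*\ge L$.
We show that this is impossible in case (B), and that it forces
(\ref{solA}) in case (A). Only derivatives of $\eta$ enter (\ref{h1}) and
(\ref{h2}), so we may take $\eta(o)=0$.

\medskip\noindent
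1. \emph{A differential inequality.} Let $(\rho,f)$ be any smooth pair with
the initial values of the profile and with $y>0$ for $s>0$. It need not
solve the profile equations. Put $v=\eta-f(d)$. Let $x\ne o$ lie off the
horizons, and let $\gamma:[0,\ell]\to M$ be a unit speed shortest geodesic
from $o$ to $x$. Primes denote derivatives along $\gamma$. Set
$\psi(s)=\rho(s)/\rho(\ell)$.

The function $d$ need not be smooth at $x$, so we replace it by a support
function. Transport a small vector $z\in T_xM$ parallel along $\gamma$, and
let $D(\exp_xz)$ be the length of the curve
\[
s\mapsto\exp_{\gamma(s)}\left(\psi z^\perp+(s/\ell)z^\parallel\right)\; .
\]
Then $D$ is smooth near $x$, $D\ge d$, $D(x)=\ell$ and
$\nabla D(x)=\gamma'(\ell)$. The second variation of length gives
\[
\Delta D(x)=\int_0^\ell\left(2\psi'^2-\Ric(\gamma',\gamma')\psi^2\right)ds\; .
\]
Also
\begin{equation}\label{cs}
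U'(\ell)=\int_0^\ell(U''\psi^2+2U'\psi\psi')\,ds
\le\int_0^\ell\left((U''+U'^2)\psi^2+\psi'^2\right)ds\; .
\end{equation}
Combining these with (\ref{h1}), we get
\[
\cL D(x)\le\int_0^\ell\left((n-1)\psi'^2-(\eta''+b\eta'^2+b\mu)\psi^2\right)ds\; .
\]
Along $\gamma$ we have $\eta=f+v$, and hence
\[
\eta''+b\eta'^2+b\mu=\cE_1-(n-1)\frac{\rho''}{\rho}+v''-2byv'+bv'^2\; .
\]
We drop the non negative term $bv'^2$. Integration by parts gives
$\int_0^\ell(\psi'^2+\psi\psi'')\,ds=h(\ell)$ and
\begin{align*}
-\int_0^\ell\rho^2(v''-2byv')\,ds
&=-\rho(\ell)^2v'(\ell)+2\int_0^\ell Kv'\,ds\\
&=-\rho(\ell)^2v'(\ell)+2\int_0^\ell K'\,[v(x)-v(\gamma(s))]\,ds\; .
\end{align*}
Therefore $\cL D(x)\le(n-1)h-v'+G/\rho^2$, evaluated at $s=\ell$, where
\[
G=\int_0^\ell\Big(2K'\,[v(x)-v(\gamma(s))]-\rho^2\cE_1\Big)ds\; .
\]
The smooth function $\bar v=\eta-f(D)$ satisfies $\bar v\ge v$, with
equality at $x$. At $x$ we have $\nabla\eta=\nabla\bar v-y\gamma'$,
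$v'=\gamma'\cdot\nabla\bar v$ and $\cL\bar v=\cL\eta+y'+y\,\cL D$. Using
(\ref{h2}), we obtain
\begin{equation}\label{key}
\cL\bar v\le-|\nabla\bar v|^2+y\,\gamma'\cdot\nabla\bar v+\cE_2+\frac{y}{\rho^2}\,G
\qquad\hbox{at }x\; .
\end{equation}

\medskip\noindent
2. \emph{$v$ has no local minimum on a horizon.} A shortest geodesic reaches
a horizon transversally. Moving its end point along the inward normal
therefore lowers $d$, and hence $-f(d)$, at first order. It leaves
$\eta=\phi$ unchanged at first order. So $v$ decreases.

\medskip\noindent
3. \emph{For the profile, $v\ge0$ on the ball $B=\{d<L\}$.} Suppose that
$v(x_1)=-4\delta<0$ at some $x_1\in B$. Choose $0<s_0<d(x_1)<s_2<s_3<L$ such
that $v>-\delta$ for $d\le s_0$. Let $\theta(s)$ rise smoothly from $0$ to
$1$ on $[s_2,s_3]$. For small $t>0$ put
\[
\rho_t(s)=\rho(s+t\theta(s))\; ,\qquad f_t(s)=f(s+t\theta(s))\; ,\qquad
0\le s<L-t\; .
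\]
The profile equations do not contain $s$ explicitly. For the new pair,
$\cE_1$ and $\cE_2$ therefore vanish outside $[s_2,s_3]$ and are $O(t)$
inside. By (i) and (iii), $y_t>0$ and $K_t'>0$ when $t$ is small.

The ball $d\le L-t$ is compact, so $\eta$ is bounded on it. By (v),
$v_t=\eta-f_t(d)$ tends to $+\infty$ as $d\to L-t$. It thus attains its
minimum at a point $x$ with $\ell=d(x)<L-t$. Since $v_t(x)\le-4\delta$, we
have $\ell>s_0$. By step 2, $x$ is off the horizons.

The difference $v_t(x)-v_t(\gamma(s))$ is nowhere positive, and it is at
most $-3\delta$ for $s\le s_0$. Hence $G\le-6\delta K(s_0)+O(t)$. The
support function has a local minimum at $x$, so (\ref{key}) gives
\[
0\le\cE_2(\ell)+\frac{y_t(\ell)}{\rho_t(\ell)^2}
\big(-6\delta K(s_0)+O(t)\big)\; .
\]
If $\ell$ lies outside $[s_2,s_3]$, then $\cE_2(\ell)=0$. If it lies inside,
then $\cE_2(\ell)=O(t)$, and $y_t/\rho_t^2$ has a positive lower bound
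independent of $t$. In both cases the right side is negative for small $t$,
a contradiction.

\medskip\noindent
4. \emph{In fact $v=0$ on $B$.} Return to the profile itself. Since
$v\ge0$, we have $G\le2K(\ell)v(x)$, and (\ref{key}) gives
\[
\cL\bar v-y\,\gamma'\cdot\nabla\bar v-2yX\,\bar v\le0\qquad\hbox{at }x\; .
\]
The coefficients are locally bounded off the horizons, including near $o$,
where $yX\to\mu/n$. Near $o$ the function $v$ is smooth, because $f$ is
even, and the inequality extends to $o$ by continuity. Thus $v$ is a non
negative supersolution, in the sense of support functions, of a linear
elliptic equation. By the strong maximum principle of Hopf and Calabi
\cite{calabi}, such a function on a connected domain vanishes everywhere if
it vanishes at one interior point. Here $v(o)=0$, so $\eta=f(d)$ on $B$.

\medskip\noindent
5. \emph{The case of equality.} With $v=0$, each $\bar v$ has a minimum at
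its point $x$. The left side of (\ref{key}) is then non negative, and the
right side is zero. Every inequality used in step 1 is therefore an
equality.

In case (B), equality in (\ref{cs}) requires $U'=\rho'/\rho$ along
$\gamma$. This diverges at $s=0$, whereas $U$ is smooth at $o$. Hence
$r_*<L$.

In case (A), $d=f^{-1}(\eta)$ is smooth on $B\setminus\{o\}$, so $o$ has no
cut point in $B$. Equality in (\ref{h2}) and (\ref{h1}) gives $\Delta d=2h$
and $\Ric(\nabla d,\nabla d)=-2\rho''/\rho$. The Riccati equation
\[
(\Delta d)'+|\nabla^2d|^2+\Ric(\nabla d,\nabla d)=0
\]
then gives $|\nabla^2d|^2=(\Delta d)^2/2$. So the spheres about $o$ are
umbilic, with principal curvature $h$, and $g=ds^2+\rho^2d\Omega^2$. By
(\ref{square}), $U-\nu\phi$ is constant. Finally, $\eta\to-\infty$ at the
edge of $B$, so $M=B$ and $r_*=L$. This proves Theorem 1.

\medskip
We give two consequences. The first does not require the action to be
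trusted at strong curvature. In case (B), take $\ell<r_*$ and use the
profile with a parameter $\mu'<\mu$. It has $\cE_1\ge0$ and
$\cE_2=\mu'-\mu<0$. By (\ref{key}) and step 2, the minimum of $v$ over
$d\le\ell$ is not attained in $0<d<\ell$. It is not attained at $o$ either,
since one would then have $\Delta v(o)\le\mu'-\mu<0$. Letting
$\mu'\to\mu$, we find
\begin{equation}\label{drift}
\min_{d=\ell}\phi-\phi(o)\le f(\ell)\le-\frac{\Lambda\ell^2}{8a}\; .
\end{equation}
For the last step, note that $u'\le-u^2/3$ while $u>0$. So $u\le3/s$, and
$\cE_2=0$ gives $y\ge\mu s/4$. Thus, if the dilaton varies by at most
$\delta$ within a distance $\ell$, then $\Lambda\ell^2\le8a\delta$.

The second concerns the nature of the end. Theorem 1 gives incompleteness
that no horizon or static extension removes. We do not claim that the
curvature diverges in every case. It does diverge for the point star of
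\cite{kr}, that is, for the black hole solution of (\ref{sph}) without
matter, whenever $\omega\ne0$.

Indeed, by Theorem 1 this solution ends at a finite $s=L_1$. It has
$Wy=\mu\int_0^sW$, and $W(\xi+\nu y)$ is a positive constant. The argument
of (v), with $(Wh)'=Ne^\phi-\nu\mu W$, gives $\int^{L_1}ds/W=\infty$. The
function $W(h+\nu y)$ increases, and it is bounded above because $Wu$ is.
So $Wy$, $W\xi$ and $Wu=W'$ have finite limits $y_*>0$, $\xi_*$ and $-Q$,
and $W\to0$. Therefore $y\to\infty$, and
\[
\tilde R=\omega y^2+(4\nu-1)\mu
\]
diverges. If $\nu=0$, then $N$ increases. If $\nu>0$, then (\ref{con}) gives
$Q^2\ge\xi_*^2+\nu y_*^2>\xi_*^2$, so $N\ge(L_1-s)^{1-\epsilon}$ near $L_1$
for some $\epsilon>0$. In both cases the light travel time $\int^{L_1}ds/N$
is finite, and the singularity is naked. Thus BD theory with $\Lambda>0$ is
singular too, contrary to the expectation in \cite{kr} and in line with
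what \cite{abk} found for the other coupling.

\head{5. Solutions when there is rotation}

Let the fields be stationary, with $d\tilde s^2=-N^2(dt+{\cal A})^2+g$ and
$N>0$. Define $r_*$ by the metric $g$ on the space $M$ of Killing orbits,
and define $E,S,P$ in the frame of the Killing observers. Horizons and
ergoregions are now outside $M$.

\medskip\noindent
{\bf Theorem 2.} \emph{Let $\Lambda>0$ and $\omega\ge-1$. If $S\ge0$ and
$(1+2\sqrt a)P\le E$, then $\Lambda r_*^2\le16\pi^2/5$.}

\medskip
We do not claim that this constant is optimal. The proof uses weighted
shortest curves, a method due to Schoen and Yau and to Shen and Ye
\cite{sy}. The weight is chosen to cancel the rotation terms.

Let ${\cal F}=d{\cal A}$. The standard stationary reduction \cite{ll} adds
$-\frac12N^2{\cal F}_{ik}{\cal F}_j{}^k$ to the right side of the first of
(\ref{static}), and $-\frac14N^2{\cal F}_{ij}{\cal F}^{ij}$ to the right
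side of the last. Put
\[
V=\chi+\kappa\phi\; ,\qquad \kappa=\sqrt a/2\; ,\qquad
\Lambda_1=(1+\kappa/a)\Lambda\; .
\]
For a unit vector $T$ one has
$|{\cal F}(T,\cdot)|^2\le\frac12{\cal F}_{ij}{\cal F}^{ij}$. The condition
on the matter gives $(a+\kappa)\sigma-E\ge\Lambda_1$. Hence
\begin{equation}\label{rot}
\Ric(T,T)-\Delta_\chi V\ge\nabla^2\chi(T,T)+(T\cdot\nabla U)^2
+\nu(T\cdot\nabla\phi)^2+\Lambda_1\; .
\end{equation}

Since $\Delta_\chi\phi<0$, the manifold $M$ is not compact. For
$\ell_0<r_*$ there is thus a curve that minimises $\int e^Vds$ from $o$ to
the sphere $d=\ell_0$. Its length is some $\ell\ge\ell_0$, and its curvature
vector is $\nabla^\perp V$. Along it, every function $Z$ obeys
\begin{equation}\label{along}
Z''=\nabla^2Z(T,T)+\nabla Z\cdot\nabla^\perp V\; .
\end{equation}
Sum the second variation over two orthonormal fields that are parallel in
the normal bundle. For $\psi$ vanishing at both ends, this gives
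\[
0\le\int_0^\ell e^V\Big[2\psi'^2+\big(\Delta V-\nabla^2V(T,T)
-|\nabla^\perp V|^2-\Ric(T,T)\big)\psi^2\Big]ds\; .
\]
By (\ref{rot}) and (\ref{along}), the coefficient of $\psi^2$ is at most
\[
-\left(V''+\chi''+\chi'V'+U'^2+\nu\phi'^2+\Lambda_1\right)\; .
\]
Set $\psi=e^{-V/2}\zeta$ and integrate by parts. The result is
\[
\Lambda_1\int_0^\ell\zeta^2ds\le\int_0^\ell\Big[2\zeta'^2+2\chi'\zeta\zeta'
-\big(\tfrac12\chi'^2+U'^2+m\phi'^2\big)\zeta^2\Big]ds\; ,
\]
where $m=\nu-\kappa^2/2=(3a-4)/8$. Since $1+m>0$, we have
$U'^2+m\phi'^2\ge m\chi'^2/(1+m)$. The expression in round brackets is
therefore at least $(9a-4)\chi'^2/(6a+8)$. Completing the square in
$\chi'\zeta$ gives
\[
\Lambda_1\int_0^\ell\zeta^2ds\le\frac{24a}{9a-4}\int_0^\ell\zeta'^2ds\; .
\]
Choose $\zeta=\sin(\pi s/\ell)$ and write $z=a^{-1/2}\in(0,1]$. Then
\[
\Lambda\ell^2\le\frac{24\pi^2}{(9-4z^2)(1+z/2)}\le\frac{16\pi^2}5\; ,
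\]
because the denominator is concave on $[0,1]$, with end values $9$ and
$15/2$. This proves Theorem 2.

\medskip
Three known solutions of string theory ($\omega=-1$) mark the limits of
these theorems.

\medskip\noindent
1. The sign of $\Lambda$ matters. The Bryant soliton \cite{bryant} is a
complete, spherically symmetric metric on $\mathbb R^3$ with bounded
curvature. It obeys $\Ric=\nabla^2\phi$, and $\Delta\phi+|\nabla\phi|^2$ is a
positive constant. With $N=1$ and a suitable scaling, it solves
(\ref{static}) for any $\Lambda<0$. So regularity alone does not bound a
negative $\Lambda$, and the claim of \cite{kr} must be restricted to
$\Lambda>0$.

\medskip\noindent
2. The dilaton must be time independent. Flat space time with
$\phi=\sqrt\Lambda\,t$ solves (\ref{eom}).

\medskip\noindent
3. Gauge fields, which carry tension, are not covered. If
$-\frac14F_{\alpha\beta}F^{\alpha\beta}$ is added inside the bracket in
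(\ref{action}), then $\mathbb R^{1,1}\times S^2$ is a complete static
solution, with constant dilaton, magnetic flux and sphere radius
$\Lambda^{-1/2}$. Solutions of this type appear in \cite{pw}.

\head{6. Conclusion}

We have determined how far a static solution of the graviton-dilaton system
can extend when $\Lambda>0$. The results are the following.

1. With no spatial symmetry, any number of black holes, and any matter
obeying (\ref{ec}), one has $\Lambda r_*^2<C(\omega)$. The constant is
optimal. It is approached by a small black hole inside a cluster of
orbiting massless particles. For empty regions the optimal constant is
$C_0(\omega)$, and the extremal solution is unique.

2. A bound of the same form holds for rotating matter of sufficiently low
pressure, with the constant $16\pi^2/5$.

3. A parsec is $1.91\times10^{51}$ Planck lengths. If the field is static
and regular up to a proper distance $r_*$, then in natural units
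\[
\Lambda<8.2\times10^{-102}\left(\frac{r_*}{\rm pc}\right)^{-2}
\]
in low energy string theory, and
$\Lambda<1.7\times10^{-101}(r_*/{\rm pc})^{-2}$ in BD theory for every
$\omega\ge0$. This establishes the scaling proposed in \cite{kr} for
$\Lambda>0$. The coefficients are larger than the estimate made there, and
section 3 shows that regularity alone cannot give a coefficient below
$C(\omega)$.

\end{document}
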